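\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\jx}{\langle x\rangle}

\begin{document}
\title[Smoothed scattering: a short proof]{A short proof of almost sure smoothed scattering for cubic NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the almost sure scattering theorem of Burq, Koch, Tzvetkov and Visciglia for the defocusing cubic NLS in dimension $n=2,3,4$. The solution is obtained as a limit of Schwartz solutions, by means of one cubic estimate that applies to the free wave and to the remainder alike. The proof covers the larger range $s>1-\frac n2$.
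\end{abstract}
\maketitle

{\em\small MSC: 35Q55}

\section{Introduction and main result}

This note concerns the behavior for large times of rough solutions to
\begin{equation}\label{NLS}
\begin{cases}
i\partial_tu+\Delta u=|u|^2u,\quad (t,x)\in\R\times\R^n,\\
u(0)=u_0,
\end{cases}
\end{equation}
where $n=2,3,4$. The scaling-critical Sobolev exponent is $\frac n2-1$, so the problem is mass critical for $n=2$ and energy critical for $n=4$.

A solution scatters in $H^s$ when $e^{-it\Delta}u(t)$ has limits in $H^s$ as $t\to\pm\infty$. This holds for all data in $L^2(\R^2)$ by \cite{Do}, in $H^1(\R^3)$ by \cite{GV} and in $H^1(\R^4)$ by \cite{RV}. The recent preprint \cite{SZ} treats $H^s(\R^3)$ for every $s>\frac12$.

With random data one can go below the critical exponent, and the convergence can take place in a space smoother than that of the data. We refer to \cite{C,DLM,KMV,SSW} for randomizations in Fourier space, and to \cite{BTT,PRT} for randomizations along Hermite functions. In the second setting Burq, Koch, Tzvetkov and Visciglia \cite{BKTV} proved almost sure scattering in the weighted energy space, with explicit rates, allowing negative regularity when $n=3,4$. Our purpose is to prove their theorem more simply.

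\subsection{The random data and main result}
Let $H=-\Delta+|x|^2$, and let $\cH^s\subset\cS'(\R^n)$ be the space with norm $\|H^{s/2}f\|_{L^2}$. The eigenvalues of $H$ are $\lambda=n,n+2,\dots$, and the eigenspace $E_\lambda$ has dimension comparable to $\lambda^{n-1}$. Choose an orthonormal basis $(\varphi_k)$ of $L^2$ with $H\varphi_k=\lambda_k\varphi_k$. The set $\mathcal A^s$ consists of those $\gamma=\sum_kc_k\varphi_k\in\cH^s$ for which, with some constant $C$,
\begin{equation}\label{flat}
|c_k|^2\le\frac{C}{\dim E_{\lambda_k}}\sum_{j:\,\lambda_j=\lambda_k}|c_j|^2\qquad\text{for all }k.
\end{equation}
Let $(g_k)$ be real i.i.d.\ random variables on a probability space $\Omega$, with $\E e^{cg_k}\le e^{\kappa c^2}$ for some $\kappa>0$ and all $c\in\R$. We write $\mu_\gamma$ for the law of $\sum_kc_kg_k\varphi_k$ on $\cH^s$, and $\mathcal M^s_n=\{\mu_\gamma:\gamma\in\mathcal A^s\}$. These are the measures of \cite{PRT,BKTV}; their construction goes back to \cite{BL}.

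\begin{theorem}\label{main}
Let $n\in\{2,3,4\}$ and $s>1-\frac n2$. There is a Borel set $\Sigma\subset\cH^s$, of full measure for every $\mu_\gamma\in\mathcal M_n^s$, with the following properties. If $u_0\in\Sigma$, then $e^{it\Delta}u_0\in\cC(\R;L^4)$, and \eqref{NLS} has exactly one distributional solution of the form
\begin{equation}\label{form}
u(t)=e^{it\Delta}\big(u_0+R(t)\big),\qquad R\in\cC(\R;\cH^1).
\end{equation}
The limits $r_0^\pm=\lim_{t\to\pm\infty}R(t)$ exist in $\cH^1$, and as $t\to\pm\infty$
\begin{equation}\label{rates}
\|e^{-it\Delta}u(t)-u_0-r_0^\pm\|_{\cH^1}=
\begin{cases}
O(|t|^{-1+\delta})\ \text{ for all }\delta>0&\text{if }n=2,\\
O(|t|^{-3/2})&\text{if }n=3,\\
O(|t|^{-2})&\text{if }n=4.
\end{cases}
\end{equation}
\end{theorem}

\begin{remark}
Theorem 1.1 of \cite{BKTV} assumes $s>0$, $s\ge-\frac14$, $s\ge-\frac12$ for $n=2,3,4$ respectively. Our conditions are $s>0$, $s>-\frac12$, $s>-1$. Since $H^1\subset L^4$, every function \eqref{form} belongs to $\cC(\R;L^4)$, so its cube is well defined. Uniqueness holds in this whole class, also for $n=4$.
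\end{remark}

\subsection{Lens transform and plan of the proof}
As in \cite{BTT,PRT,BKTV}, we compactify time by setting
\begin{equation}\label{lens}
w(\tau,x)=\frac{e^{-it|x|^2}}{\cos^{n/2}(2\tau)}\,u\Big(t,\frac{x}{\cos2\tau}\Big),\qquad t=\frac{\tan2\tau}2,\quad|\tau|<\frac\pi4.
\end{equation}
This change of variables satisfies
\begin{equation}\label{profile}
e^{-it\Delta}u(t)=e^{i\tau H}w(\tau),
\end{equation}
and it turns the equation in \eqref{NLS} into
\begin{equation}\label{LNLS}
i\partial_\tau w-Hw=a(\tau)F(w),\qquad a(\tau)=\cos^{n-2}(2\tau),\quad F(w)=|w|^2w.
\end{equation}
We work on $I=[0,\frac\pi4)$, where $0\le a\le1$ and $a'\le0$.

We keep two ideas of \cite{BKTV}: an energy bound for the difference between $w$ and the free wave, and, for $n=4$, a comparison with the solutions of Ryckman and Visan. In \cite{BKTV} the rough solution is built by a separate contraction argument in each dimension. For $n=4$ this rests on two further Cauchy theories, one for \eqref{LNLS} in $\cH^1$ and one for a linearized equation.

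Here there is no local Cauchy theory to develop. We introduce a space $X$ which contains both the free wave and the remainder, and which $F$ maps into $\cH^1$. The nonlinearity then need not be expanded, and the difference of two Schwartz solutions obeys a Lipschitz estimate in $L^p(I;X)$. We use this estimate twice: first for the comparison in dimension $4$, then to show that the solutions with truncated data converge. The three rates \eqref{rates} come from one application of H\"older's inequality.

The preparatory steps become shorter too. The energy is differentiated only along Schwartz solutions, so no extension to weak solutions is needed. After subtraction of the potential energy of the free wave, the energy bound requires only pointwise bounds on that wave; this accounts for the larger range of $s$. We get the pointwise bounds from Khinchin's inequality and the first order Sobolev embedding, without fractional $L^q$ spaces or the weighted Littlewood--Paley lemma of \cite{BKTV}.

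We finish by stating the known results that we use.

\smallskip\noindent{\bf (A) Schwartz solutions.} For $t_0\in\R$ and $\phi\in\cS(\R^n)$, the equation in \eqref{NLS} has a solution $u\in\cC^1(\R;\cS)$ with $u(t_0)=\phi$. If $n=4$, then for a nondecreasing function $\Lambda$
\begin{equation}\label{RV}
\|u\|_{L^6(\R\times\R^4)}\le\Lambda(\|\nabla\phi\|_{L^2}).
\end{equation}
For $n=2,3$ this is the classical $H^1$ theory with persistence of regularity and decay, see \cite{Caz} and \cite[Chapter 3]{Tao}. For $n=4$ it is \cite[Theorem 1.1 and Section 1.1]{RV}, on which \cite{BKTV} relies as well. The lens transforms of these solutions will be called \emph{Schwartz solutions} of \eqref{LNLS}.

\smallskip\noindent{\bf (B) Eigenfunctions and random sums.} For $f\in E_\lambda$ and $2\le q<\infty$,
\begin{equation}\label{eig}
\|f\|_{L^\infty}^2\lesssim\lambda^{\frac n2-1}\|f\|_{L^2}^2,\qquad
\Big\|\sum_kb_kg_k\Big\|_{L^q(\Omega)}\le C_q\Big(\sum_k|b_k|^2\Big)^{1/2}.
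\end{equation}
See \cite[Lemma 3.2.2]{Th} and \cite[Section 2]{PRT}. These are also the ingredients of the estimate that \cite{BKTV} quotes from \cite{PRT}.

\smallskip\noindent{\bf (C) Strichartz estimates.} Call $(q,r)$ admissible if $\frac2q+\frac nr=\frac n2$, $q\ge2$ and $r<\infty$. Let $J\subset I$ be an interval with left endpoint $\tau_0$, and let $i\partial_\tau h-Hh=G$ on $J$. For admissible $(q,r)$ and $(\tilde q,\tilde r)$,
\begin{equation}\label{Str}
\|h\|_{L^q(J;L^r)}\lesssim\|h(\tau_0)\|_{L^2}+\|G\|_{L^{\tilde q'}(J;L^{\tilde r'})}.
\end{equation}
This follows from \cite{KT}, because $\|e^{-i\tau H}\|_{L^1\to L^\infty}\lesssim|\tau|^{-n/2}$ for $|\tau|<\frac\pi4$.

\smallskip
We write $Df=(\nabla f,xf)$, so that $H=D^*D$ and $\|f\|_{L^2}\le\|f\|_{\cH^1}=\|Df\|_{L^2}$. The ladder operators $A_j^\pm=x_j\mp\partial_j$ satisfy
\begin{equation}\label{ladder}
[H,A_j^\pm]=\pm2A_j^\pm,\qquad\sum_{j,\pm}|A_j^\pm f|^2=2|Df|^2.
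\end{equation}
Applying \eqref{Str} to $e^{\mp2i\tau}A_j^\pm h$, we see that it remains true with $Dh$ and $DG$ in place of $h$ and $G$.

\section{Pointwise stochastic bounds}

Set $\sigma=s+\frac n2>1$ and fix $1<\beta<\min(\sigma,2)$. For $\phi\in\cS$ define
\[
\|\phi\|_Z=\sup_{(\tau,x)\in\R\times\R^n}\Big(|\nabla e^{-i\tau H}\phi(x)|+\jx^\beta|e^{-i\tau H}\phi(x)|\Big).
\]
For $N=1,2,4,\dots$ let $\Pi_N$ be the spectral projector of $H$ on $[N^2,4N^2)$. The Borel set in Theorem \ref{main} is
\[
\Sigma=\Big\{u_0\in\cH^s:\ \sum_N\|\Pi_Nu_0\|_Z<\infty\Big\}.
\]

\begin{proposition}\label{sto}
We have $\mu_\gamma(\Sigma)=1$ for every $\mu_\gamma\in\mathcal M_n^s$.
\end{proposition}

This is a dyadic form of \cite[Proposition 2.1]{BKTV}. The square function computation in the proof follows \cite{PRT}.

\begin{proof}
Let $A$ be a product of $\ell\ge0$ ladder operators. By \eqref{ladder}, $A$ maps $E_\lambda$ into $\ker(H-\lambda')$ for some $\lambda'\le\lambda+2\ell$, with norm $O(\lambda^{\ell/2})$. Thus \eqref{eig} gives
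\[
\sum_{\lambda_k=\lambda}|A\varphi_k(x)|^2=\sup_{f\in E_\lambda,\ \|f\|_{L^2}=1}|Af(x)|^2\lesssim\lambda^{\ell+\frac n2-1}.
\]
Put $S^2=\sum|c_k|^2|A\varphi_k|^2$, the sum being over $N^2\le\lambda_k<4N^2$. In this range $\sum|c_k|^2\lesssim N^{-2s}$. Therefore $\|S\|_{L^2}\lesssim N^{\ell-s}$ and, by \eqref{flat}, $\|S\|_{L^\infty}\lesssim N^{\ell-\sigma}$.

The wave $\xi_N=e^{-i\tau H}\Pi_N\sum_kc_kg_k\varphi_k$ is $2\pi$-periodic in $\tau$. With $\T=\R/2\pi\mathbb Z$, the second inequality in \eqref{eig} and Fubini's theorem yield
\begin{equation}\label{Lq}
\|A\xi_N\|_{L^q(\Omega\times\T\times\R^n)}\lesssim\|S\|_{L^q}\lesssim N^{\ell-\sigma+\frac nq}.
\end{equation}
By linearity, \eqref{Lq} holds for every polynomial $A$ in $x$ and $\nabla$ of degree at most $\ell$. For $q>n+1$, the Sobolev embedding on cubes of side $N^{-2}$ in $\T\times\R^n$ reads
\[
\|f\|_{L^\infty}\lesssim N^{\frac{2(n+1)}q}\big(\|f\|_{L^q}+N^{-2}\|\nabla_{\tau,x}f\|_{L^q}\big).
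\]
Take $f=A\xi_N$. Since $\partial_\tau f=-iAH\xi_N$, the gradient $\nabla_{\tau,x}$ raises the degree by at most two, and we obtain
\[
\E\|A\xi_N\|_{L^\infty(\T\times\R^n)}\lesssim N^{\ell-\sigma+\frac{3n+2}q}.
\]
We use this with $A=1$, $\partial_j$ and $\jx^2$. As $\jx^\beta\le N^\beta+N^{\beta-2}\jx^2$, it follows that
\[
\int\|\Pi_Nu_0\|_Z\,d\mu_\gamma(u_0)\lesssim N^{\beta-\sigma+\frac{3n+2}q}.
\]
For large $q$ the right hand side is summable over dyadic $N$.
\end{proof}

\section{Energy estimate}

The rest of the proof is deterministic. In this section and the next, $w$ is a Schwartz solution of \eqref{LNLS}, and
\[
\xi=e^{-i\tau H}w(0),\qquad v=w-\xi.
\]

\begin{proposition}\label{energy}
If $\|w(0)\|_Z\le K$, then $\sup_{\tau\in I}\|v(\tau)\|_{\cH^1}\le C(K)$.
\end{proposition}

The functional $\cE$ below is that of \cite{BKTV}. It has a Euclidean counterpart in \cite{SSW}, and the use of Gr\"onwall's lemma for random data comes from \cite{BT}. A subtraction like that of $\cE_0$ is used for NLS in modulation spaces in \cite{Kl}.

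\begin{proof}
Since $\beta>1$ and $n\le4$, we have at all times
\begin{equation}\label{xi}
\|D\xi\|_{L^\infty}+\|\xi\|_{L^4\cap L^\infty}+\|\jx^{-1}\xi\|_{L^2}\lesssim K.
\end{equation}
Let $(f,g)=\operatorname{Re}\int f\cdot\bar g\,dx$ and
\[
\cE=\frac12\|Dv\|_{L^2}^2+\frac a4\|w\|_{L^4}^4,\qquad\cE_0=\frac a4\|\xi\|_{L^4}^4.
\]
Then
\[
(\cE-\cE_0)'=\big(Hv+aF(w),\partial_\tau v\big)+a\big(F(w)-F(\xi),\partial_\tau\xi\big)+\frac{a'}4\big(\|w\|_{L^4}^4-\|\xi\|_{L^4}^4\big).
\]
The first term equals $(i\partial_\tau v,\partial_\tau v)=0$. The third is at most $C(K)$, because $a'$ is bounded and nonpositive. In the second we write $\partial_\tau\xi=-iD^*D\xi$ and integrate by parts, which bounds it by $CKa\|D(F(w)-F(\xi))\|_{L^1}$. From $\nabla F(w)=2|w|^2\nabla w+w^2\nabla\bar w$ and $xF(w)=|w|^2xw$ we get
\[
|D(F(w)-F(\xi))|\lesssim|w|^2|Dv|+(|\xi|+|v|)\,|v|\,|D\xi|.
\]
By \eqref{xi} and $a\le1$, the second term is therefore at most
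\[
C(K)\Big(a\|w\|_{L^4}^2\|Dv\|_{L^2}+\|\jx^{-1}\xi\|_{L^2}\|\jx v\|_{L^2}+\|v\|_{L^2}^2\Big)\le C(K)(1+\cE).
\]
Now $\cE(0)=\cE_0(0)$ and $\cE_0\le C(K)$. Hence $\cE(\tau)\le C(K)\big(1+\int_0^\tau\cE\big)$, and Gr\"onwall's lemma completes the proof.
\end{proof}

\section{Space-time estimates}

We fix exponents
\[
(p,r,m)=\begin{cases}
(p,\frac{2p}{p-2},2p),\ \text{ with any }6\le p<\infty,&\text{if }n=2,\\
(6,\frac{18}7,18)&\text{if }n=3,\\
(3,3,12)&\text{if }n=4.
\end{cases}
\]
In each case $(p,r)$ is admissible, $\frac1r+\frac2m=\frac12$, and $W^{1,r}(\R^n)\subset L^4\cap L^m$. Constants may depend on $p$. We define Banach spaces $X$ and $Y(J)$ by
\[
\|f\|_X=\|f\|_{L^4}+\|f\|_{L^m}+\|Df\|_{L^r+L^\infty},\qquad Y(J)=L^p(J;X).
\]
The summand $L^r$ is meant for $Dv$ and the summand $L^\infty$ for $D\xi$.

\begin{proposition}\label{apriori}
If $\|w(0)\|_Z\le K$, then $\|w\|_{Y(I)}\le C(K)$.
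\end{proposition}

We first collect the properties of $X$ that the proof requires.

\subsection{The cubic estimate and Lipschitz dependence}
For $f\in\cS$, integration by parts gives
$n\|f\|_{L^r}^r=-\int x\cdot\nabla|f|^r\,dx\le r\|f\|_{L^r}^{r-2}\|Df\|_{L^r}^2$.
With the Sobolev embedding this shows that
\begin{equation}\label{embed}
\|f\|_X\lesssim\|Df\|_{L^r}.
\end{equation}
Thus \eqref{Str} and \eqref{xi} respectively imply, for $\phi\in\cS$ and $J\subset I$,
\begin{equation}\label{linear}
\|e^{-i\tau H}\phi\|_{Y(J)}\lesssim\|\phi\|_{\cH^1},\qquad
\|e^{-i\tau H}\phi\|_{Y(J)}\lesssim|J|^{1/p}\|\phi\|_Z.
\end{equation}

\begin{lemma}\label{cubic}
For $f,g\in X$ we have
\[
\|F(f)-F(g)\|_{\cH^1}\lesssim\big(\|f\|_X^2+\|g\|_X^2\big)\|f-g\|_X.
\]
\end{lemma}

\begin{proof}
By the Leibniz rule, $|D(f_1\bar f_2f_3)|$ is bounded by the sum of $|Df_1||f_2f_3|$ and the two similar terms. H\"older's inequality gives
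\[
\|f_2f_3Df_1\|_{L^2}\le\|Df_1\|_{L^r+L^\infty}\|f_2f_3\|_{L^{m/2}\cap L^2}\lesssim\|f_1\|_X\|f_2\|_X\|f_3\|_X.
\]
It remains to write $F(f)-F(g)=(f-g)\bar ff+g\overline{(f-g)}f+g\bar g(f-g)$.
\end{proof}

We need a standard variant of Gr\"onwall's lemma, see for instance \cite{FXC}.

\begin{lemma}\label{gronwall}
Let $J$ have left endpoint $\tau_0$, let $1\le b<p$ and $\frac1c=\frac1b-\frac1p$. Suppose that $f\in L^p(J)$, $\|g\|_{L^c(J)}\le M$ and
\[
\|f\|_{L^p(\tau_0,T)}\le B+\|gf\|_{L^b(\tau_0,T)}\qquad\text{for all }T\in J.
\]
Then $\|f\|_{L^p(J)}\le C(M)B$.
\end{lemma}

\begin{proof}
Cut $J$ into at most $1+(2M)^c$ consecutive intervals on which $\|g\|_{L^c}\le\frac12$. The $L^p$ norm $y_j$ of $f$ over the first $j$ of them satisfies $y_j\le B+My_{j-1}+\frac12y_j$, with $y_0=0$. Now iterate.
\end{proof}

Let $w,z$ be any two Schwartz solutions of \eqref{LNLS}, and let $J\subset I$ have left endpoint $\tau_0$. Put $\eta=e^{-i(\tau-\tau_0)H}(w-z)(\tau_0)$. Duhamel's formula, Minkowski's inequality, the first bound in \eqref{linear} and Lemma \ref{cubic} give
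\begin{equation}\label{duhamel}
\|w-z\|_{Y(J)}\le\|\eta\|_{Y(J)}+C\int_J\big(\|w\|_X^2+\|z\|_X^2\big)\|w-z\|_X\,d\tau.
\end{equation}
Since $p'\le\frac p2$ and $|J|\le1$, Lemma \ref{gronwall} with $b=1$ yields the Lipschitz estimate
\begin{equation}\label{lip}
\|w\|_{Y(J)},\ \|z\|_{Y(J)}\le M\quad\Longrightarrow\quad\|w-z\|_{Y(J)}\le C(M)\|\eta\|_{Y(J)}.
\end{equation}

We turn to Proposition \ref{apriori}. Given $\tau_0\in I$, the function $y(T)=\|w\|_{Y([\tau_0,T])}$ is continuous on $[\tau_0,\frac\pi4)$ and vanishes at $\tau_0$. It suffices to find $\delta=\delta(K)>0$ such that $y(T)\le C(K)$ whenever $T-\tau_0\le\delta$, since $I$ is covered by $O(1+\delta^{-1})$ intervals of length $\delta$.

\subsection{Proof of Proposition \ref{apriori} for \texorpdfstring{$n=2,3$}{n=2,3}}
Take $z=0$ in \eqref{duhamel}, so that $\eta=\xi+e^{-i(\tau-\tau_0)H}v(\tau_0)$. By \eqref{linear}, Proposition \ref{energy} and H\"older's inequality,
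\[
y(T)\le C_1(K)+C\delta^{1-\frac3p}y(T)^3.
\]
Here $p>3$, so for small $\delta(K)$ continuity forces $y(T)\le2C_1(K)$.\qed

\subsection{Proof of Proposition \ref{apriori} for \texorpdfstring{$n=4$}{n=4}}
We compare $w$ on a short interval with a solution of bounded energy. This method was used in \cite{TVZ}, and for random data in \cite{Po,BOP,BKTV}.

Let $z$ be the Schwartz solution of \eqref{LNLS} with $z(\tau_0)=v(\tau_0)$, and let $U$ be its inverse lens transform. By \eqref{profile} and Proposition \ref{energy}, at time $t_0=\frac12\tan2\tau_0$ we have $\|\nabla U(t_0)\|_{L^2}\le\|v(\tau_0)\|_{\cH^1}\le C(K)$. Since $dt=\cos^{-2}(2\tau)\,d\tau$, we deduce from \eqref{lens} and \eqref{RV} that
\[
\int_Ia^3\|z\|_{L^6}^6\,d\tau=\int_0^\infty\|U\|_{L^6}^6\,dt\le C(K).
\]
Next, $|DF(z)|\le3|z|^2|Dz|$. So \eqref{Str}, with both pairs equal to $(3,3)$, gives
\[
\|Dz\|_{L^3([\tau_0,T];L^3)}\le C(K)+C\big\|\,a\|z\|_{L^6}^2\|Dz\|_{L^3}\big\|_{L^{3/2}(\tau_0,T)}.
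\]
By Lemma \ref{gronwall} with $b=\frac32$, $c=3$, and by \eqref{embed}, there is $M=M(K)$ such that $\|z\|_{Y([\tau_0,T])}\le M$ for all $T<\frac\pi4$.

For this choice of $z$ we have $\eta=\xi$. As long as $y(T)\le M+1$, the estimates \eqref{lip} and \eqref{linear} therefore give
\[
y(T)\le M+C(K)\delta^{1/3}\le M+\tfrac12,
\]
provided $\delta(K)$ is small. By continuity this bound holds whenever $T-\tau_0\le\delta$.\qed

\section{Proof of Theorem \ref{main}}

Fix $u_0\in\Sigma$. Complex conjugation preserves $\|\cdot\|_Z$ and commutes with $\Pi_N$. By the symmetry $u(t)\mapsto\bar u(-t)$, it is thus enough to prove the estimates for $t\ge0$.

\subsection{Existence and rates of convergence}
The Schwartz functions $u_0^N=\sum_{N'\le N}\Pi_{N'}u_0$ converge to $u_0$ in $\cH^s$ and form a Cauchy sequence for $\|\cdot\|_Z$. Let $u^N$ be the corresponding solutions given by (A), and $w^N$ their lens transforms. By Proposition \ref{apriori} the sequence $(w^N)$ is bounded in $Y(I)$. By \eqref{lip} and \eqref{linear} it is then Cauchy in $Y(I)$; call its limit $w$. Lemma \ref{cubic} shows that
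\[
F(w^N)\longrightarrow F(w)\qquad\text{in }L^{p/3}(I;\cH^1).
\]
Put $\tau(t)=\frac12\arctan2t$. By \eqref{profile} and Duhamel's formula,
\begin{equation}\label{RN}
e^{-it\Delta}u^N(t)-u_0^N=-i\int_0^{\tau(t)}a(\tau)e^{i\tau H}F(w^N(\tau))\,d\tau.
\end{equation}
Since $p\ge3$, this converges in $\cH^1$, uniformly in $t$, to the continuous function
\[
R(t)=-i\int_0^{\tau(t)}a(\tau)e^{i\tau H}F(w(\tau))\,d\tau.
\]
Being the limit of \eqref{RN}, $R$ does not depend on the choice of $p$.

By \eqref{xi} the waves $e^{-i\tau H}u_0^N$ converge in $L^4$, uniformly in $\tau$. Undoing \eqref{lens}, we find that $e^{it\Delta}u_0^N\to e^{it\Delta}u_0$ in $L^4$, locally uniformly in $t$; in particular $e^{it\Delta}u_0\in\cC(\R;L^4)$. Hence $u^N$ converges in the same sense to $u=e^{it\Delta}(u_0+R)$, and $u$ solves \eqref{NLS}.

Finally, let $r_0^+=-i\int_Iae^{i\tau H}F(w)\,d\tau$ and $\varepsilon=\frac\pi4-\tau(t)\le\frac1{4t}$. On $[\tau(t),\frac\pi4)$ we have $a\le(2\varepsilon)^{n-2}$, so by H\"older's inequality
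\[
\|R(t)-r_0^+\|_{\cH^1}\lesssim\varepsilon^{n-2}\,\varepsilon^{1-\frac3p}\,\|F(w)\|_{L^{p/3}(I;\cH^1)}=O\big(t^{-(n-1-\frac3p)}\big).
\]
The exponent $n-1-\frac3p$ equals $2$ for $n=4$ and $\frac32$ for $n=3$. For $n=2$ it equals $1-\frac3p$, with $p$ as large as we like. This proves \eqref{rates}.

\subsection{Uniqueness}
We use the usual argument for unconditional uniqueness, see \cite{FT} and \cite[Section 16]{CKSTT}. Let $w_1,w_2\in\cC(I;L^4)$ be the lens transforms of two solutions of the form \eqref{form}. By \eqref{profile}, $h=w_1-w_2$ belongs to $\cC(I;\cH^1)$. It satisfies $h(0)=0$ and
\[
i\partial_\tau h-Hh=G,\qquad|G|\le V|h|,\qquad V=2\big(|w_1|^2+|w_2|^2\big)\in\cC(I;L^2).
\]
Fix $T<\frac\pi4$. The set $V([0,T])$ is compact in $L^2$, so
\[
\varepsilon(L)=\sup_{0\le\tau\le T}\|V(\tau)\mathbf 1_{V(\tau)>L}\|_{L^2}\longrightarrow0\qquad\text{as }L\to\infty.
\]
The pair $(q,4)$ with $q=\frac8n$ is admissible, and $q'\le q$. Let $J\subset[0,T]$ be an interval such that $h$ vanishes at its left endpoint. We apply \eqref{Str} on $J$, placing $G\mathbf 1_{V>L}$ in $L^{q'}L^{4/3}$ and $G\mathbf 1_{V\le L}$ in $L^1L^2$:
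\[
\|h\|_{L^q(J;L^4)}+\|h\|_{L^\infty(J;L^2)}\le C\varepsilon(L)\|h\|_{L^q(J;L^4)}+CL|J|\,\|h\|_{L^\infty(J;L^2)}.
\]
Both norms are finite. Choose $L$ with $C\varepsilon(L)\le\frac12$. Then $h=0$ on $J$ as soon as $CL|J|\le\frac12$, and finitely many such steps cover $[0,T]$. Together with Proposition \ref{sto}, this completes the proof of Theorem \ref{main}.\qed

\end{document}
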